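\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\sm}{\setminus}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Packing rainbow spanning trees and common bases]{Packing rainbow spanning trees \\ and \\ common bases of randomly aligned matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colour the edges of the random graph $\G(n,m)$ independently and uniformly with $n-1$ colours. We show that for every $m=m(n)$, asymptotically almost surely, the largest number of edge-disjoint rainbow spanning trees equals the number of edges in the rarest colour. This answers a question of Bal, Bennett, Cooper, Frieze, and Pra\l{}at. If every edge may choose among $k\ge2$ random colours, then there are $m/(n-1)-\log^{O(1)}n$ such trees.

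The main result is a theorem on arbitrary matroids. Take any fixed number of matroids of rank $n$, each a union of $D$ disjoint bases, where $D\le\exp(n^{o(1)})$, and identify their ground sets at random. Then asymptotically almost surely they have $D-\log^{O(1)}(Dn)$ disjoint common bases, and polylogarithmically many common independent sets cover the remaining elements. This is a random form of the conjectures of Rota and of Aharoni and Berger, with a polylogarithmic additive error, and for any number of matroids.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $\G(n,m)$ be the \textbf{Erd\H{o}s-R\'enyi random graph}, chosen uniformly among the graphs with vertex set $[n]$ and $m$ edges. Fix $k\ge1$ and give each edge, independently, a uniformly random list of $k$ colours from a palette of $n-1$ colours. A set of edges is \textbf{rainbow} if distinct colours can be selected from their lists. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability tends to $1$ as the size of the structure grows. Logarithms are natural unless a base is shown.

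\bigskip

The appearance of one rainbow spanning tree is well understood. In the random graph process, a.a.s.\ there is such a tree as soon as the graph is connected and all colours are present. This was proved by Frieze and McKay~\cite{FM} for $k=1$ and by Bal, Bennett, Frieze, and Pra\l{}at~\cite{BBFP} for $k\ge2$. Bal, Bennett, Cooper, Frieze, and Pra\l{}at~\cite{BBCFP} then asked how many edge-disjoint rainbow spanning trees can be packed into $\G(n,m)$. The uncoloured question was settled by Gao, P\'erez-Gim\'enez, and Sato~\cite{GPS}. Approximate packings of other rainbow spanning subgraphs were found in~\cite{FK,FKMS}, and Glock, K\"uhn, Montgomery, and Osthus~\cite{GKMO} decomposed every large $1$-factorized complete graph into rainbow spanning trees.

Let $T_k$ be the largest number of edge-disjoint rainbow spanning trees in $\G(n,m)$. For $k=1$, let $\gamma$ be the size of the smallest colour class. Clearly $T_k\le m/(n-1)$ and $T_1\le\gamma$.

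\begin{theorem}\label{thm:trees}
There is a constant $C$ such that the following hold for every $m=m(n)$.
\begin{enumerate}
\item A.a.s.\ $T_1=\gamma$.
\item For every fixed $k\ge2$, a.a.s.\ $T_k\ge m/(n-1)-\log^Cn$.
\end{enumerate}
\end{theorem}

If $d=m/(n-1)\gg\log n$, then a.a.s.\ $\gamma=d-(1+o(1))\sqrt{2d\log n}$. So a second choice of colour reduces the loss from this square root to a power of $\log n$.

\bigskip

A rainbow spanning tree is a common basis of two matroids, and the proofs in~\cite{BBFP,FM} rest on Edmonds' matroid intersection theorem. No comparable criterion is available for packing, which is NP-hard even for rainbow spanning trees~\cite{BCK}. Two well-known conjectures predict that little should be lost. Rota's basis conjecture~\cite{HR} says that if $n$ disjoint bases of a matroid of rank $n$ are taken as colour classes, then their union splits into $n$ rainbow bases. Montgomery and Sauermann~\cite{MS} found $(1-o(1))n$ disjoint rainbow bases, and Sauermann~\cite{Sau} proved the conjecture for random bases of a vector space. Next, let $\chi(N)$ be the least number of independent sets covering a matroid $N$. Aharoni and Berger~\cite{AB} proved that two matroids with $\chi(N_1),\chi(N_2)\le D$ can be covered by $2D$ common independent sets, and conjectured that $D+1$ suffice (see~\cite{ABZ}). Arndt, Moseley, Pruhs, Swamy, and Zlatin~\cite{AMPSZ} obtained $(1+o(1))D$ when $D$ is large. For three matroids the corresponding statements fail badly: the rows, columns, and symbols of the addition table of $\mathbb Z_{2n}$ define three partition matroids with no common basis.

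Our main result keeps the matroids arbitrary and randomizes only the way they are placed on one another. Let $N_1,\dots,N_r$ be matroids on disjoint sets $E_1,\dots,E_r$ of size $m$. A \textbf{tuple} is an element $e=(e_1,\dots,e_r)$ of $E_1\times\dots\times E_r$, and an \textbf{alignment} is a set of $m$ disjoint tuples. For a set $I$ of disjoint tuples, let $I^j$ be the set of their $j$th coordinates. We call $I$ a \textbf{common independent set} (a \textbf{common basis}) if every $I^j$ is independent in (a basis of) $N_j$.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is a constant $C$ with the following property. Let $N_1,\dots,N_r$ be matroids of rank $n$ on $m=Dn$ elements, each a union of $D$ disjoint bases, where $n\ge\log^Cm$. Then a.a.s.\ a uniformly random alignment can be partitioned into at least $D-\log^Cm$ common bases and at most $\log^Cm$ further common independent sets.
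\end{theorem}

For covering, the matroids need not have equal ranks or be unions of disjoint bases.

\begin{corollary}\label{cor:AB}
For every $r\ge2$ there is a constant $C$ with the following property. If $N_1,\dots,N_r$ are loopless matroids on $m$ elements and $\chi=\max_j\chi(N_j)\le\sqrt m$, then a.a.s.\ a uniformly random alignment can be covered by $\chi+\log^Cm$ common independent sets.
\end{corollary}

Random intersections of several graphic matroids were introduced by Frieze and Pegden~\cite{FP}. For partition matroids, finding one common basis is a form of Shamir's problem on perfect matchings in random hypergraphs (see~\cite{Kahn}). The threshold theorem of Frankston, Kahn, Narayanan, and Park~\cite{FKNP} finds such a basis among $O(n\log n)$ random tuples, and so uses only a logarithmic fraction of them. Nibble methods for colouring hypergraphs of degree $D$, such as~\cite{MR}, lose a power of $D$. In Theorem~\ref{thm:main} the loss is polylogarithmic even when $D$ is a large power of $n$.

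Some loss is necessary. For three partition matroids with $D=2$, the expected number of common bases is $8^n\binom{2n}{n}^{-2}=o(1)$. We do not determine the best error term in Theorem~\ref{thm:main} or in Theorem~\ref{thm:trees}(ii).

\bigskip

Bradshaw~\cite{Bra} asked to what extent results on random rainbow spanning trees extend to matroids. Call a matroid of rank $n$ on $E$ \textbf{$\beta$-balanced} if every flat $F$ satisfies
$$
|F|/|E|\le\rho-\beta\rho(1-\rho),\qquad\text{where }\rho=\rk(F)/n.
$$
The cycle matroid of $K_{n+1}$ is $\frac12$-balanced, since a flat of rank $i$ has at most $\binom{i+1}2$ edges.

\begin{theorem}\label{thm:balanced}
There is a constant $C$ such that the following holds for all fixed $\beta,K>0$. Let $M$ be a $\beta$-balanced matroid of rank $n$ with at most $n^K$ elements. Choose a uniformly random set of $m\ge n\log^Cn$ elements and colour them independently and uniformly with $n$ colours. Then a.a.s.\ the largest number of disjoint rainbow bases equals the size of the smallest colour class.
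\end{theorem}

Section~\ref{sec:tools} contains the matroid tools. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:AB}. Theorems~\ref{thm:trees} and~\ref{thm:balanced} are proved in Section~\ref{sec:trees}.

\section{Fractional bases}\label{sec:tools}

The classical theorems of Edmonds, K\"onig, Ore, and Rado that we use can be found in~\cite{Sch}. In this section and the next, all matroids have at most $m$ elements and $L=\lceil\log^2m\rceil$. An event holds \textbf{with extreme probability} (\textbf{w.e.p.}) if it fails with probability $e^{-\Omega(L)}$. Polynomially many such events hold simultaneously w.e.p.

A \textbf{fractional basis} of a matroid $M$ on $E$ is a convex combination of indicator vectors of bases. Vectors are extended by zero when needed, and $x(A)=\sum_{z\in A}x(z)$. By Edmonds' description of the base polytope, $x\ge0$ is a fractional basis if and only if $x(A)\le\rk(A)$ for all $A$, with equality for $A=E$. In particular, $x(E\sm F)\ge1$ for every flat $F\ne E$. A multiset $X$ is \textbf{$\lambda$-sparse} if $|X\cap F|\le\lambda\rk(F)$ for every flat $F$. A collection of tuples is $\lambda$-sparse if it is so in every coordinate.

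The first lemma is a relative of swap rounding~\cite{CVZ}.

\begin{lemma}\label{lem:step}
Let $y$ be a fractional basis of a matroid $M$ of rank $u\ge1$. There is a random pair $(z,y')$ such that $z$ has law $y/u$, $y'$ is a fractional basis of $M/z$, $y'\le y$, and $\E y'=(1-1/u)y$.
\end{lemma}

\begin{proof}
Write $y=\sum_i\lambda_i1_{B_i}$. By Brualdi's theorem~\cite{Bru}, there are bijections $f_{il}:B_i\to B_l$, fixing $B_i\cap B_l$ pointwise, such that $B_l-f_{il}(z)+z$ is a basis for all $z\in B_i$. Choose $i$ with probability $\lambda_i$, choose $z\in B_i$ uniformly, and put $y'=\sum_l\lambda_l1_{B_l-f_{il}(z)}$.
\end{proof}

Iterating the lemma gives the \textbf{contraction process}. It produces an ordered basis $z_1,\dots,z_u$ and \textbf{states} $y=y_0\ge y_1\ge\dots$. Given the past, $z_s$ has law $y_{s-1}/(u-s+1)$. Also $\E y_s=(1-s/u)y$, so each $z_s$ has unconditional law $y/u$.

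The next proof is the cut-counting argument of Karger and Stein~\cite{KS}; see~\cite{Qua} for its use in matroids.

\begin{lemma}\label{lem:cuts}
Let $x$ be a fractional basis of a matroid on $E$.
\begin{enumerate}
\item For every integer $a\ge1$, at most $m^{3a}$ flats satisfy $x(E\sm F)\le a$.
\item Let $\lambda\ge L$ and let $X$ be a Poisson process on $E$ with intensity at most $\lambda x/2$. Then w.e.p.\ $X$ is $\lambda$-sparse and $|X\sm F|\le\lambda x(E\sm F)$ for every flat $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A matroid of rank at most $a$ has at most $(m+1)^a$ flats, so suppose that the rank $u$ exceeds $a$. Run the contraction process for $u-a$ steps. A flat as in (i) contains all the chosen elements with probability at least $\prod_{v=a+1}^u(1-a/v)=\binom ua^{-1}$, and at most $(m+1)^a$ flats contain them. This proves (i). Part (ii) follows from Chernoff's bound and a union bound, using (i) and the fact that there are at most $m^i$ flats of rank $i$.
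\end{proof}

\begin{lemma}\label{lem:cover}
If $\lambda\ge1$, then a $\lambda$-sparse set of disjoint tuples can be partitioned into at most $\lceil r\lambda\log m\rceil$ common independent sets.
\end{lemma}

\begin{proof}
Let $I$ be a maximal common independent subset of the given set $J$. Every $e\in J$ has $e_j\in\cl(I^j)$ for some $j$, so $|J|\le r\lambda|I|$. Remove $I$ and repeat.
\end{proof}

\begin{lemma}\label{lem:credit}
Let $I_1,\dots,I_t$ partition an independent set $I$ of $M$, and let $x$ be a fractional basis vanishing on $I$. Then there are fractional bases $y_i\le x$ of $M/I_i$ with $\sum_i(x-y_i)\le x$.
\end{lemma}

\begin{proof}
By linearity, assume that $x=1_B$. After contracting a subset of $B$ that extends $I$ to a basis, assume also that $I$ is a basis. The multiple exchange theorem of Greene and Magnanti~\cite{GM} gives a partition $B=B_1\cup\dots\cup B_t$ such that each $(B\sm B_i)\cup I_i$ is a basis. Take $y_i=1_{B\sm B_i}$.
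\end{proof}

The following lemma repairs many fractional bases at once from a common supply $\sigma$.

\begin{lemma}\label{lem:replace}
Let $M$ be a matroid on $E$ and let $W\subseteq E$. For finitely many indices $c$, let $I_c$ be independent and let $\ell_c+d_c$ be a fractional basis of $M/I_c$, where $\ell_c,d_c\ge0$. Suppose that $\sigma\ge0$ is supported on $W$ and that $\sum_cd_c(E\sm F)\le\sigma(W\sm F)$ for every flat $F$ of $M$. Then there are $s_c\ge0$ with $\sum_cs_c\le\sigma$ such that each $\ell_c+s_c$ is a fractional basis of $M/I_c$.
\end{lemma}

\begin{proof}
Consider all choices of $s_c\ge0$, supported on $W$, that make each $\ell_c+s_c$ a fractional basis. They form a compact convex set. By separation, it suffices to find, for each $\phi:W\to[0,\infty)$, a choice with $\sum_c\phi\cdot s_c\le\phi\cdot\sigma$.

For $t\ge0$ let $F_t=\cl\{z\in W:\phi(z)\le t\}$, and let $\phi^*(z)=\min\{t:z\in F_t\}$. The hypothesis for $F=\cl(W)$ shows that $\phi^*$ is defined on the support of $d_c$. Take a random basis of $M/I_c$ with marginals $\ell_c+d_c$, and mark each of its elements $z$ with probability $d_c(z)/(\ell_c(z)+d_c(z))$. A marked element $z$ is spanned by the elements $z'\in W$ with $\phi(z')\le\phi^*(z)$. Hence it can be exchanged for one of them, possibly itself. Exchange the marked elements one at a time, and let $s_c$ be the expected indicator vector of the replacements. Then $\ell_c+s_c$ is a fractional basis of $M/I_c$, and
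$$
\sum_c\phi\cdot s_c\le\sum_c\phi^*\cdot d_c=\int_0^\infty\sum_cd_c(E\sm F_t)\,dt\le\int_0^\infty\sigma(W\sm F_t)\,dt\le\phi\cdot\sigma.\qedhere
$$
\end{proof}

Finally, we need the theorem of~\cite{FKNP}, in the following form. There is an absolute constant $K_0$ with this property. Let $B$ be a random subset of a finite set, with $|B|\le m$ and $\Prob(S\subseteq B)\le q^{|S|}$ for all $S$. Then a binomial random subset of density $\min\{1,K_0q\log m\}$ contains a possible value of $B$ with probability at least $1/2$.

If instead $\Prob(S\subseteq B)\le\prod_{e\in S}q(e)$, then the same conclusion holds for a Poisson process of intensity $K_0q(e)\log m$. To see this, replace each $e$ by $\lceil q(e)/q\rceil$ copies, let $B$ use a uniformly random copy of each of its elements, and let $q\to0$.

\begin{lemma}\label{lem:complete}
Let $y^1,\dots,y^r$ be fractional bases of $r$ matroids of the same rank $u\ge1$. W.e.p.\ a Poisson process of tuples with intensity at least $L^{r+2}u^{1-r}\prod_jy^j(e_j)$ contains a common basis.
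\end{lemma}

\begin{proof}
Summing over the steps at which its elements could be chosen, we see that the basis produced by the contraction process from $y^j$ contains a given set $S$ with probability at most $\prod_{z\in S}(1+\log u)y^j(z)$. Run the $r$ processes independently and let $B$ be a uniformly random alignment of the resulting bases. Since $u(u-1)\cdots(u-i+1)\ge(u/3)^i$, we get $\Prob(S\subseteq B)\le\prod_{e\in S}q(e)$ with $q(e)=L^ru^{1-r}\prod_jy^j(e_j)$. Our process contains $L$ independent processes of intensity $Lq$, and each contains a common basis with probability at least $1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We expose the alignment in rounds, each of which produces $b$ common bases. A round exposes slightly more tuples than it uses. As in iterative absorption~\cite{KKO}, the next round uses all of these spare tuples, so waste does not accumulate. There is a second difficulty: removing one basis from a matroid may destroy many disjoint bases (think of removing a star from $K_n$). We deal with it by splitting each matroid into a finer direct sum after every round.

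Implicit constants depend only on $r$, and $m$ is large. Put
$$
\eta=L^{-2},\qquad\theta=L^{-3},\qquad\eps=L^{-2r-6},\qquad b=\eps^{-2r-3}.
$$
By taking $C$ large we may assume that $n\ge b$.

Let $W_1,\dots,W_r$ be sets of equal size. A random set of disjoint tuples in $W_1\times\dots\times W_r$ is \textbf{admissible} if adding a uniformly random alignment of the uncovered elements yields a uniformly random alignment. If $X$ is admissible and, conditionally on everything so far, $X'$ is admissible for the uncovered elements, then $X\cup X'$ is admissible. So we may generate the random alignment by a succession of admissible sets. The following proposition describes one round.

\begin{proposition}\label{prop:round}
Suppose that for each $j\in[r]$ the following hold.
\begin{itemize}
\item $M_j$ and $M_j'$ are loopless matroids of rank $n$, and every basis of $M_j'$ is a basis of $M_j$.
\item The ground set $W_j$ of $M_j'$ has size $w\ge b^3n$, and $M_j'$ has a fractional basis $x^j$ with all entries $(1\pm\eps)n/w$.
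\end{itemize}
Let $J$ be a set of disjoint tuples that is $\theta b$-sparse in $M_1,\dots,M_r$ and avoids $W_1,\dots,W_r$. Then there is an admissible set $X\subseteq W_1\times\dots\times W_r$ for which the following hold w.e.p.
\begin{enumerate}
\item $J\cup X$ can be partitioned into $b$ common bases of $M_1,\dots,M_r$ and a set $J'\subseteq X$ that is $\theta b$-sparse in $M_1',\dots,M_r'$.
\item $|X^j\sm F|\le4b\,x^j(W_j\sm F)$ for every $j$ and every flat $F$ of $M_j'$.
\end{enumerate}
\end{proposition}

We deduce the theorem in Section~\ref{sec:iterate} and prove the proposition in Sections~\ref{sec:plan}--\ref{sec:finish}.

\subsection{Iterating the rounds}\label{sec:iterate}

A matroid on $A$ is \textbf{uniformly dense}, with \textbf{density} $\delta=|A|/\rk(A)$, if $|A'|\le\delta\rk(A')$ for all $A'\subseteq A$. The constant vector $1/\delta$ is then a fractional basis. Given any loopless matroid, take a nonempty set $A$ maximizing $|A|/\rk(A)$, call the restriction to $A$ a \textbf{block}, contract $A$, and repeat. This is the classical principal partition. The blocks are uniformly dense, their densities are non-increasing, and every basis of their direct sum is a basis of the original matroid.

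We carry out the following construction for every $j$, and omit $j$ from the notation. Let $W_t$ be the set of elements still uncovered before round $t=0,1,\dots$, and let $J_t$ be the set of spare tuples, with $J_0=\emptyset$. Put $N^{(-1)}=N^{(0)}=N$, viewed as one block of density $D$. To obtain $N^{(t+1)}$, restrict each block of $N^{(t)}$ to $W_{t+1}$, split the restriction into blocks (its \textbf{children}), and take the direct sum of all the children.

As long as $D-bt\ge2b^3$, round $t$ applies Proposition~\ref{prop:round} with $M=N^{(t-1)}$, $M'=N^{(t)}$, $J=J_t$, and $x$ equal on each block to the reciprocal of its density. We set $J_{t+1}=J'$.

\begin{lemma}\label{lem:density}
Suppose that conclusions (i) and (ii) hold in rounds $0,\dots,s-1$. Then $N^{(s)}$ has rank $n$ and all its blocks have density $D-bs+O(b\log n)$.
\end{lemma}

\begin{proof}
Let $A$ be a block of $N^{(t)}$, where $t<s$, and let $\delta$ be its density. The hypotheses of round $t$ give $\delta>4b$. Let $F$ be a flat of $A$. Applying (ii) to the union of $F$ with all the other blocks gives
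$$
|(A\cap W_{t+1})\sm F|\ge(1-4b/\delta)|A\sm F|\ge(\delta-4b)(\rk A-\rk F).
$$
So $A\cap W_{t+1}$ spans $A$, and the last child of $A$ has density at least $\delta-4b$. The first child has density at most $\delta$. Thus the rank is preserved, and all children have density in $[\delta-4b,\delta]$.

For a block $A$ of any $N^{(t)}$ with $t\le s$, put $\psi(A)=|A\cap W_s|/\rk A$. We claim that
\begin{equation}\label{eq:psi}
|\psi(A)-\delta+b(s-t)|\le4b,
\end{equation}
where $\delta$ is again the density of $A$. This is trivial for $t=s$. Otherwise, round $t$ covers at most $4b\rk A$ elements of $A$. Every basis produced in rounds $t+1,\dots,s-1$ is a basis of $N^{(t)}$, so it has exactly $\rk A$ elements in $A$. These bases consist of the tuples exposed in those rounds, with $J_{t+1}$ added and $J_s$ removed. Each of $J_{t+1}$ and $J_s$ has at most $\theta b\rk A$ elements in $A$. This proves~\eqref{eq:psi}.

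It follows that $|\psi(A')-\psi(A)|\le11b$ for every child $A'$ of $A$. Moreover, $\psi(A)$ is the average of $\psi$ over the children, weighted by rank. Applying the bound to the other children, we obtain
$$
|\psi(A')-\psi(A)|\le11b\min\Big\{1,\frac{\rk A-\rk A'}{\rk A'}\Big\}\le11b\log_2\frac{\rk A}{\rk A'}.
$$
Sum this along the line of ancestors of a block of $N^{(s)}$. The sum telescopes to at most $11b\log_2n$, and $\psi(N^{(0)})=D-bs\pm4b$ by~\eqref{eq:psi}.
\end{proof}

Since $b\log n=o(\eps b^3)$, the lemma shows inductively that the hypotheses of Proposition~\ref{prop:round} hold in each round. Hence w.e.p.\ we reach the first $t$ with $D-bt<2b^3$, having produced more than $D-2b^3$ disjoint common bases. At that time $J_t$ is $\theta b$-sparse in $N^{(t-1)}$ and $W_t$ is $3b^3$-sparse in $N^{(t)}$. Ranks in $N$ are at least as large as ranks in these direct sums. So the unused tuples form a $4b^3$-sparse set in $N_1,\dots,N_r$, and Lemma~\ref{lem:cover} finishes the proof of Theorem~\ref{thm:main}.

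\subsection{Planning a round}\label{sec:plan}

We turn to Proposition~\ref{prop:round}. Let $\Omega=W_1\times\dots\times W_r$ and
$$
\pi(e)=n^{1-r}\prod_jx^j(e_j)=(1+O(\eps))\frac n{w^r}\qquad(e\in\Omega).
$$
The $j$th marginal of the measure $\pi$ is $x^j$.

By Lemma~\ref{lem:cover}, $J$ splits into at most $\eta b$ common independent sets of $M_1,\dots,M_r$. Cut each into $1/\eta$ nearly equal pieces. Adding empty sets if necessary, we get a partition of $J$ into sets $J_c$, $c\in[b]$, with $|J_c|\le2\eta n$. The $c$th common basis will contain $J_c$. Applying Lemma~\ref{lem:credit} to each of the uncut sets, we get fractional bases $y_c^j$ of $M_j/J_c^j$ of the form
\begin{equation}\label{eq:credit}
y_c^j(z)=(1-a_c^j(z))x^j(z),\qquad0\le a_c^j\le1,\qquad\sum_ca_c^j(z)\le\eta b.
\end{equation}
Note that $a_c^j\cdot x^j=|J_c|\le2\eta n$. Put $n_c=n-|J_c|$ and $\kappa_c=(n/n_c)^{r-1}=1+O(\eta)$, and define
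\begin{gather*}
\Phi(e)=\sum_c\kappa_c\prod_j(1-a_c^j(e_j)),\qquad\Phi_0(e)=\sum_c\kappa_c\Big(1-\sum_ja_c^j(e_j)\Big),\\
g_{ij}(z,z')=\frac1b\sum_c\kappa_ca_c^i(z)a_c^j(z'),\qquad g(e)=\sum_{i<j}g_{ij}(e_i,e_j).
\end{gather*}
The $j$th marginal of $\Phi\pi$ is $\sum_cy_c^j$. The Bonferroni inequalities and~\eqref{eq:credit} give
\begin{equation}\label{eq:bonf}
(1-O(\eta))b\le\Phi_0\le\Phi\le\Phi_0+bg.
\end{equation}
We also have
\begin{equation}\label{eq:g}
g_{ij}=O(\eta),\qquad\sum_{z'}g_{ij}(z,z')x^j(z')=O(\eta^2n),\qquad\sum_zg_{ij}(z,z')x^i(z)=O(\eta^2n).
\end{equation}

If we extended each $J_c$ by independent choices in the $r$ coordinates, then tuples would be needed with intensity $\Phi\pi$. However, we will expose tuples with an intensity that is a sum of functions of single coordinates, as $\Phi_0$ is, since this keeps the rest of the alignment uniform. We therefore bias the way in which elements are grouped into tuples, so as to cancel the term $bg$.

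For each $c$, choose $u_c\in[\eps n,2\eps n]$ with $n_c-u_c$ even. Independently for all $c$ and $j$, run $n_c-u_c$ steps of the contraction process from $y_c^j$, and let $\ell_c^j$ be the final state. For given $c$, steps $2s-1$ and $2s$ supply two elements in each coordinate. There are $2^r$ ways to arrange them into an ordered pair $(e,e')$ of tuples. If $2s>n/2$, choose one uniformly. If $2s\le n/2$, choose $(e,e')$ with probability $2^{-r}h(e,e')$, where
$$
h(e,e')=1-4\sum_{i<j}\big(g_{ij}(e_i,e_j)+g_{ij}(e_i',e_j')-g_{ij}(e_i,e_j')-g_{ij}(e_i',e_j)\big)=1+O(\eta).
$$
These probabilities add up to $1$, because each bracket changes sign when $e_i$ and $e_i'$ are swapped. The resulting sequence of $n_c-u_c$ tuples is the $c$th \textbf{plan}. Together with $J_c$ it is a common independent set. Different plans are independent, and may share elements.

Let $\Lambda(e)$ be the expected number of plans containing $e$. The bias does not affect which elements are chosen, so the $j$th marginal of $\Lambda$ is $\sum_c(1-u_c/n_c)y_c^j$. We claim that
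\begin{equation}\label{eq:demand}
\Lambda\le(\Phi_0+O(\eta^2b))\pi.
\end{equation}
Fix $c$. Without the bias, each tuple of the plan has law $\mu_c(e)=\prod_j(y_c^j(e_j)/n_c)$. Also, for $2s\le n/2$, the unbiased law $\mu$ of the pair satisfies $\mu(e,e')=O(\pi(e)\pi(e')/n^2)$. By~\eqref{eq:g}, the first tuple of a biased pair equals $e$ with probability
$$
\sum_{e'}\mu(e,e')h(e,e')\le(1-4g(e))\mu_c(e)+O(\eta^2)\pi(e)/n.
$$
The same holds for the second tuple. At least $n_c/3$ tuples of the plan lie in biased pairs, and $\sum_cn_c\mu_c=\Phi\pi$. Hence $\Lambda\le(\Phi-\frac43\Phi g+O(\eta^2b))\pi$, and~\eqref{eq:demand} follows from~\eqref{eq:bonf}.

\subsection{Finding the planned tuples}\label{sec:find}

Generate the plans one tuple at a time, revealing the states of the contraction processes after each pair. Suppose that a pair starts from states $y^j\le x^j$ of rank $u$. Without the bias, the first tuple has conditional law $\prod_j(y^j(e_j)/u)$, and the pair has conditional law at most $\prod_j\frac{y^j(e_j)y^j(e_j')}{u(u-1)}$. Since $h=1+O(\eta)$ and $u-1\ge\eps n$, the conditional law $p$ of the next tuple always satisfies
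\begin{equation}\label{eq:p}
p\le2\eps^{-r}\pi/n.
\end{equation}

We use the soft local time coupling of Popov and Teixeira~\cite{PT}. Take independent Poisson processes of rate $1$ on the half-lines $\{e\}\times(0,\infty)$, $e\in\Omega$, and a function $G$ on $\Omega$, initially zero. When the next tuple is to have law $p$, raise $\xi$ from zero until the graph of $G+\xi p$ meets an unused point. Let the tuple of that point be the next tuple, and replace $G$ by $G+\xi p$. By the memoryless property, the tuple has law $p$, and the variables $\xi$ are independent standard exponentials that are independent of the plans. Moreover, given all that has been generated, the points above $G$ still form Poisson processes of rate $1$.

At the end, $\E G=\Lambda$, and $G$ is a sum of $b$ independent contributions, one from each plan. By~\eqref{eq:p}, each contribution is at most $2\eps^{-r}\pi$ times an average of $n$ independent standard exponentials. Truncating it at $4\eps^{-r}\pi$ changes it with probability $e^{-\Omega(n)}$ and changes its mean by $e^{-\Omega(n)}\pi$. As $\eps^{2r+2}b\ge L$, Hoeffding's inequality shows that w.e.p.
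$$
|G-\Lambda|\le\eps b\pi.
$$
By~\eqref{eq:demand}, there is a constant $K$ such that w.e.p.\ $G\le S$, where
$$
S(e)=(\Phi_0(e)+K\eta^2b)\,n/w^r.
$$

Call the points below $S$ \textbf{draws}. They form a Poisson process on $\Omega$ of intensity $S=(1+O(\eta))b\pi$, and w.e.p.\ they include all the planned tuples. By Lemma~\ref{lem:cuts}, w.e.p.\ for every $j$ and every flat $F$ of $M_j$ or of $M_j'$,
\begin{equation}\label{eq:draws}
\text{at most }3b\,x^j(W_j\sm F)\text{ draws have their $j$th coordinate outside $F$.}
\end{equation}
In particular, there are at most $3bn$ draws. Given the plans and $G$, the unplanned draws form a Poisson process of intensity
$$
S-G\le\Phi\pi-\Lambda+O(\eta^2b)\pi.
$$
Its $j$th marginal is $O(\eta^2b)x^j$. Since $\eta^2=o(\theta)$, w.e.p.\ the unplanned draws are $\frac12\theta b$-sparse in $M_1',\dots,M_r'$.

\bigskip

Put the draws in random order. \textbf{Accept} a draw if it is disjoint from all previously accepted draws, and \textbf{reject} it otherwise. We claim that the set $X_1$ of accepted draws is admissible. By~\eqref{eq:credit}, we can write $S(e)=\sum_jf_j(e_j)$ with all $f_j\ge0$. So the ordered draws are a Poisson number of independent tuples, each generated as follows: choose an index $j$ and an element $z\in W_j$ from a fixed law, and then choose the other coordinates uniformly. Given the earlier draws, $j$, $z$, and acceptance, the other coordinates are independent and uniform among the uncovered elements. This is exactly the law of the tuple containing $z$ in a uniformly random alignment of the uncovered elements, and the claim follows.

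Few draws are rejected. Fix a proper flat $F$ of $M_j$ and put $\alpha=x^j(W_j\sm F)\ge1$, so that $|W_j\sm F|=O(\alpha w/n)$. Suppose that the draws so far obey~\eqref{eq:draws}. Then the probability that the next draw is rejected and has its $j$th coordinate outside $F$ is
$$
O\Big(\frac{b\alpha}w+\frac\alpha n\cdot\frac{bn}w\Big)=O\Big(\frac{b\alpha}w\Big).
$$
Over $3bn$ draws, these bounds add up to $O(\alpha/b)$. By Chernoff's bound and Lemma~\ref{lem:cuts}(i), w.e.p.\ for every $j$ and every flat $F$ of $M_j$,
\begin{equation}\label{eq:reject}
\text{at most }L\,x^j(W_j\sm F)\text{ rejected draws have their $j$th coordinate outside $F$.}
\end{equation}

Finally, the states $\ell_c^j$ are independent, with $\ell_c^j\le x^j$ and $\E\ell_c^j\le3\eps x^j$. Since $\eps^rb\ge L$, Chernoff's bound shows that w.e.p.\ for all $e\in\Omega$,
\begin{equation}\label{eq:states}
\sum_c\prod_j\ell_c^j(e_j)=O(\eps^rb)\prod_jx^j(e_j).
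\end{equation}
From now on we condition on an outcome with all these properties.

\subsection{Completing the bases}\label{sec:finish}

Let $W_j'=W_j\sm X_1^j$, and let $I_c$ consist of $J_c$ and the accepted draws of the $c$th plan. The sets $I_c$ are disjoint common independent sets, and $n-|I_c|\ge\eps n$. Let $R_c$ be the set of rejected draws of the $c$th plan. Then $\ell_c^j+1_{R_c^j}$ is a fractional basis of $M_j/I_c^j$. Write it as $\tilde\ell_c^j+d_c^j$, where $\tilde\ell_c^j$ is the restriction of $\ell_c^j$ to $W_j'$.

Let $F$ be a flat of $M_j$ and put $\alpha=x^j(W_j\sm F)$. By~\eqref{eq:draws}, we have $x^j(X_1^j\sm F)\le6b\alpha n/w\le6\alpha/b^2$. Together with~\eqref{eq:reject}, this gives
$$
\sum_cd_c^j(W_j\sm F)\le L\alpha+6\alpha/b\le2L\,x^j(W_j'\sm F).
$$
Lemma~\ref{lem:replace} now yields fractional bases $v_c^j=\tilde\ell_c^j+s_c^j$ of $M_j/I_c^j$, supported on $W_j'$, with $\sum_cs_c^j\le2Lx^j$. Expanding the product and using~\eqref{eq:states}, we get
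$$
\sum_c\prod_jv_c^j(e_j)=O(\eps^rb+L^r)\prod_jx^j(e_j)=O(\eps^rb)\prod_jx^j(e_j).
$$
Put $q_c(e)=L^{r+2}(\eps n)^{1-r}\prod_jv_c^j(e_j)$ and
$$
\nu=L^r\max_e\sum_cq_c(e)=O(L^{2r+2}\eps b)\frac n{w^r}=O(\eta^2b)\frac n{w^r}.
$$

Let $H$ be a Poisson process of constant intensity $\nu$ on $W_1'\times\dots\times W_r'$. W.e.p.\ every element lies in at most $L$ points of $H$, and each coordinate of $H$ satisfies the conclusion of Lemma~\ref{lem:cuts}(ii) in $M_j'$ with $\lambda=\theta b/2$. Give each point $e$ of $H$, independently, at most one label, namely $c$ with probability $L^rq_c(e)/\nu$. Independently of the labels and of each other, let the elements \textbf{select} at most one point containing them, each such point with probability $1/L$. (An element in more than $L$ points selects none.) Let $X_2$ be the set of points selected by all $r$ of their elements. Its tuples are disjoint, and its law is invariant under permutations of each $W_j'$. Hence $X_2$ is admissible for $W_1',\dots,W_r'$.

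We claim that, for each $c$, w.e.p.\ the points of $X_2$ with label $c$ contain a common basis of the matroids $M_j/I_c^j$. We use a coupling idea of McDiarmid~\cite{McD}. Suppose first that every element selects each of its points independently with probability $1/L$. Then the points with label $c$ that are selected $r$ times form a Poisson process of intensity $q_c$, and Lemma~\ref{lem:complete} applies. Now fix $H$, with all degrees at most $L$, and fix the labels. Switch the elements one at a time from this independent rule to the true rule. A common basis uses a given element at most once. So, given the selections of all other elements, success is either certain, or equivalent to this element selecting one of some $i\ge0$ specified points. The switch changes the probability of that event from $1-(1-1/L)^i$ to $i/L$, which is no smaller. This proves the claim.

Let $X=X_1\cup X_2$. Each $I_c$ extends to a common basis of $M_1,\dots,M_r$ using points with label $c$, and these $b$ bases are disjoint and cover $J$. Every unused tuple of $X$ is an unplanned draw or a point of $H$, so the unused tuples are $\theta b$-sparse in $M_1',\dots,M_r'$. This is (i). Conclusion (ii) follows from~\eqref{eq:draws} and the corresponding bound for $H$. The proofs of Proposition~\ref{prop:round} and Theorem~\ref{thm:main} are complete.

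\subsection{Proof of Corollary~\ref{cor:AB}}

Put $n=\lceil m/\chi\rceil\ge\sqrt m$ and add $\chi n-m<n$ coloops to each $N_j$. The enlarged matroid is a union of $\chi$ disjoint independent sets. By the augmentation property we may take them all to have size $n$. So its truncation to rank $n$ is a union of $\chi$ disjoint bases, and Theorem~\ref{thm:main} applies to a random alignment of these truncations.

Break up the tuples containing an added element, discard the added elements, and realign the freed elements at random. By symmetry, the result is a uniformly random alignment of the original matroids. The freed elements of $E_j$ number at most $rn$, and given their number they form a uniformly random set. A flat $F$ of $N_j$ has at most $\chi\rk(F)$ elements, so on average it contains at most $2r\rk(F)$ freed ones. By Chernoff's bound and a union bound over flats, w.e.p.\ the new tuples are $L$-sparse. Lemma~\ref{lem:cover} covers them with $O(\log^3m)$ further sets.

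\section{Proof of Theorems~\ref{thm:trees} and~\ref{thm:balanced}}\label{sec:trees}

In this section $L=\lceil\log^2n\rceil$, and w.e.p.\ refers to this value. Suppose that $m$ objects are coloured at random with $n$ or $n-1$ colours. Let $d$ be the average size of a colour class and $\gamma$ the smallest size. Put $p(i)=\Prob(\Po(d)=i)$, and let $\gamma^+$ be the least integer with $\sum_{i\le\gamma^+}p(i)\ge(\log n)/n$. Then a.a.s.
\begin{equation}\label{eq:gamma}
d-3\sqrt{d\log n}\le\gamma\le\gamma^+.
\end{equation}
The lower bound follows from Chernoff's bound. For the upper bound, replace $m$ by $\Po(m)$, which makes the class sizes independent. By monotonicity this reduces $\Prob(\gamma>\gamma^+)$ by at most a constant factor, and the new probability is at most $(1-(\log n)/n)^{n-1}$.

\subsection{$d\ge\log^Cn$}

We need two lemmas.

\begin{lemma}\label{lem:gap}
If $d\ge\log^{30}n$, then a.a.s.\ all colour classes but one have size at least $\gamma+d^{0.3}$.
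\end{lemma}

\begin{proof}
Let $d-3\sqrt{d\log n}\le i\le\gamma^++d^{0.3}$. Since $p(i-1)/p(i)=i/d$, for $t\le d^{0.4}$ we have $p(i-t)\ge(1-4\sqrt{(\log n)/d})^tp(i)\ge p(i)/2$. Summing over $d^{0.3}<t\le d^{0.4}$ gives $p(i)=O(d^{-0.4}(\log n)/n)$. In particular, $\sum_{i\le\gamma^+}p(i)=O((\log n)/n)$. Two given colour classes have sizes $i$ and $i'$ with probability
$$
p(i)p(i')\frac{\Prob(\Po(m-2d)=m-i-i')}{\Prob(\Po(m)=m)}=O(p(i)p(i')).
$$
So the expected number of pairs of classes with $i$ in the range~\eqref{eq:gamma} and $i\le i'\le i+d^{0.3}$ is $O(d^{-0.1}\log^2n)=o(1)$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $M$ be as in Theorem~\ref{thm:balanced} and let $D\ge L$ be an integer. Let $X$ be a uniform sample of $Dn$ elements, taken with or without replacement. W.e.p.\ $|X\cap F|<D\rk(F)$ for every flat with $0<\rk(F)<n$. Hence $X$ is a union of $D$ disjoint bases, where repeated elements are regarded as parallel copies.
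\end{lemma}

\begin{proof}
If $\rk(F)=i\le n/2$, then $\E|X\cap F|\le(1-\beta/2)Di$, and there are at most $n^{Ki}$ such flats. If $i>n/2$, put $\alpha=n|E\sm F|/|E|\ge(1+\beta/2)(n-i)$. Then $\E|X\sm F|=D\alpha$, and we need $|X\sm F|>D(n-i)$. The constant vector $n/|E|$ is a fractional basis, so by Lemma~\ref{lem:cuts}(i) there are $n^{O(a)}$ flats with $\alpha\le a$. Chernoff's bound gives failure probabilities $e^{-\Omega(Di)}$ and $e^{-\Omega(D\alpha)}$ in the two cases, and a union bound proves the first statement. As $M$ is loopless, the second follows from Edmonds' covering theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Number the sampled elements in random order and reveal only their colours. Assume~\eqref{eq:gamma} and the conclusion of Lemma~\ref{lem:gap}. Choose $\gamma$ positions of each colour. By Lemma~\ref{lem:sample}, w.e.p.\ the elements in these positions form a union of $\gamma$ disjoint bases. Given this set of elements, their assignment to the positions is uniform. Apply Theorem~\ref{thm:main} with $r=2$, taking the partition matroid of the colours as the second matroid. A.a.s.\ we get $\gamma-s$ disjoint rainbow bases, where $s=\lceil\log^{C_1}n\rceil$ and $C_1$ is absolute.

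Exactly $s$ elements of the rarest colour remain. If $C$ is large, then $sL\le d^{0.3}$. So we can set aside in advance $s$ disjoint groups of further positions, each with $L$ positions of every other colour. By Lemma~\ref{lem:sample}, w.e.p.\ each group has fewer than $L\rk(F)$ elements in every flat $F$ with $0<\rk(F)<n$. Thus, within a group, the elements of any $i\ge1$ colours have rank at least $i+1$. Rado's theorem says that a family of sets has an independent transversal if any $i$ of them together have rank at least $i$. Hence each remaining element of the rarest colour extends to a rainbow basis using one group. This gives $\gamma$ disjoint rainbow bases.
\end{proof}

Applied to the cycle matroid of $K_n$, this proves Theorem~\ref{thm:trees}(i) for $d\ge\log^Cn$.

\begin{proof}[Proof of Theorem~\ref{thm:trees}(ii)]
Put $q=n-1$. Consider the matroid on all $k$-element lists of colours in which a set of lists is independent if it has distinct representatives. By K\"onig's theorem, for a flat $F$ of rank $i$ there is a set of $s\le i$ colours that contains all but at most $i-s$ lists of $F$. By convexity,
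$$
|F|\le\binom sk+i-s\le\max\Big\{\binom ik,i\Big\}\le\binom qk\max\{\rho^2,\rho/2\},\qquad\text{where }\rho=i/q.
$$
So this matroid is $\frac12$-balanced. We may assume that $D=\lfloor m/q\rfloor\ge L$. Take $Dq$ random edges of $\G(n,m)$. By Lemma~\ref{lem:sample}, w.e.p.\ both the edges and their lists form unions of $D$ disjoint bases. They are aligned uniformly at random, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{$d<\log^Cn$}

It remains to prove Theorem~\ref{thm:trees}(i) in this range. We first find $\gamma$ disjoint rainbow forests, each missing only $n^{o(1)}$ colours, and then merge their components with reserved edges.

By~\eqref{eq:gamma} we may assume that $\gamma^+\ge1$. Then $e^{-d}<(\log n)/n$, so $d\ge(1-o(1))\log n$. Stirling's formula gives $p(i)\ge n^{-1/4-o(1)}$ for $i=\lfloor d-\frac12\sqrt{d\log n}\rfloor$, and hence
\begin{equation}\label{eq:gplus}
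\gamma^+\le d-\tfrac12\sqrt{d\log n}.
\end{equation}

Take $m$ independent uniformly random \textbf{arcs} (tail, head, colour) in $[n]\times[n]\times[n-1]$. An arc is \textbf{faulty} if it is a loop or joins the same two vertices as an earlier arc. Ignoring directions, and moving the faulty arcs to random unused pairs of vertices, we obtain the coloured graph $\G(n,m)$ with the same class sizes. So it suffices to find $\gamma$ disjoint rainbow spanning trees among the arcs that are not faulty.

The last $\lceil0.01n\sqrt{d\log n}\rceil$ arcs form the \textbf{reserve}. Let $\Gamma$ be the bipartite multigraph whose \textbf{nodes} are the vertices and the colours, with an edge from the tail to the colour of each arc outside the reserve. A node is \textbf{low} if its degree in $\Gamma$ is less than $\gamma^++10$. An arc is \textbf{special} if its tail, head, or colour is low.

The expected degree $d'$ of a node satisfies $0\le d-d'\le0.02\sqrt{d\log n}$. Degrees below $d-3\sqrt{d\log n}$ have total probability $O(n^{-2})$, while for larger $i$,
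$$
\Prob(\Po(d')=i)\le p(i)\exp\big((d-d')(1-i/d)\big)\le n^{0.06}p(i).
$$
Since $p(i+1)\le dp(i)$, we have $\sum_{i\le\gamma^++O(1)}p(i)=n^{-1+o(1)}$. Binomial and Poisson probabilities are asymptotically equal in this range. So a given node is low with probability at most $n^{-0.94+o(1)}$, and two given nodes are both low with probability at most $n^{-1.88+o(1)}$. This remains true if boundedly many arcs are prescribed. We deduce that the following hold a.a.s.

\begin{itemize}
\item[(P1)] There are at most $n^{0.1}$ low nodes and at most $n^{0.1}$ special arcs. Every node lies in at most $10d$ arcs, and every vertex lies in at least $\gamma^+$ arcs. There are $n^{o(1)}$ parallel pairs of edges in $\Gamma$.
\item[(P2)] View the arcs as edges of a hypergraph on the nodes. No low node is within distance $10$ of another low node, of a loop, or of a cycle of length between $2$ and $10$.
\item[(P3)] Any $s\le n/d^3$ nodes span at most $2s$ edges of $\Gamma$.
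\item[(P4)] If $A$ and $B$ lie on opposite sides of $\Gamma$, $|B|\ge|A|\ge n/d^4$, and $|A|+|B|\ge n-n^{0.2}$, then $e_\Gamma(A,B)\ge(\gamma^++1)|A||B|/n$.
\end{itemize}

Properties (P1) and (P2) follow from Markov's inequality. Here a vertex in fewer than $\gamma^+$ arcs has both in-degree and out-degree below $\gamma^+$, which has probability $n^{-2+o(1)}$. Also, the expected number of connected configurations of bounded size is $n^{1+o(1)}$, and it is $n^{o(1)}$ for those with a loop or cycle. The expected number of $s$-sets violating (P3) is $(O(sd^2/n))^s$. In (P4) we have $|B|\ge n/3$, so by~\eqref{eq:gplus} a given pair fails with probability $e^{-\Omega(|A|\log n)}$. There are only $e^{O(|A|\log d)}$ pairs with a given $|A|$.

\subsubsection{Step 1: Rainbow forests}

Reveal $\Gamma$ and all special arcs. By~\eqref{eq:gamma} we may assume that the rarest colour is low, so $\gamma$ is now known, and we may assume that $\gamma\ge1$. The unrevealed coordinates of all arcs are independent and uniform among the nodes of the right kind that are not low. By (P2), each special arc contains exactly one low node, and every other node lies in at most one special arc.

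For each low colour, \textbf{fix} $\gamma$ of its arcs. For each low vertex, fix $\gamma$ arcs containing it and direct them away from it. Choose vertices $\rho_1,\dots,\rho_\gamma$ that are not low and lie in no special arc, and join them to a dummy colour. Let $\Gamma'$ be $\Gamma$ without the low nodes and the edges of special arcs. Call a node of $\Gamma'$ \textbf{marked} if it lies in a special arc or is some $\rho_i$. By (P1) and (P2), we can choose the $\rho_i$ greedily so that each node of $\Gamma'$ has at most one edge to a marked node. All degrees in $\Gamma'$ are at least $\gamma+9$.

For a node $v$ of $\Gamma'$, put $f(v)=\gamma-1$ if $v$ is some $\rho_i$ or is the tail or colour of a fixed arc, and $f(v)=\gamma$ otherwise. The sum of $f$ takes the same value $f_0\ge\gamma n-n^{0.2}$ on both sides. By Ore's theorem, $\Gamma'$ has a spanning subgraph with degrees $f$ provided that
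$$
e_{\Gamma'}(A,B)\ge f(A)+f(B)-f_0
$$
for all $A$ and $B$ on opposite sides. Suppose that this fails, with $|A|\le|B|$. Let $B_0$ be the set of unmarked nodes on the side of $B$ that are not in $B$. Then $e_{\Gamma'}(A,B)<\gamma(|A|-|B_0|)$. So $|B_0|<|A|$ and $e_{\Gamma'}(A,B_0)\ge8|A|$. It follows that $|A|+|B|\ge n-n^{0.2}$ and, by (P3), that $|A|\ge n/d^4$. Now (P4) and the inequality $|A||B|/n\ge|A|+|B|-n$ give
$$
e_{\Gamma'}(A,B)\ge\gamma(|A|+|B|-n)+|A|/3-n^{0.1}\ge f(A)+f(B)-f_0,
$$
a contradiction.

Adding the fixed arcs and the dummy edges to this subgraph gives a $\gamma$-regular bipartite multigraph. By K\"onig's theorem it splits into $\gamma$ perfect matchings. Each matching is a rainbow set of $n-1$ arcs, one leaving every vertex except one of the $\rho_i$. Call its arcs that are not fixed \textbf{free}.

Now reveal the heads of all arcs outside the reserve, and consider one of these $\gamma$ digraphs. Its fixed arcs are vertex-disjoint, and its free arcs have independent random heads. Follow the arcs forward from the head of a fixed arc. The walk traverses $l$ free arcs without repeating a vertex with probability $O(e^{-\Omega(l^2/n)})$. So the fixed arc lies on a cycle with probability $O(n^{-1/2})$, and a.a.s.\ no fixed arc of any of the digraphs does. A free arc lies on a cycle of $l$ free arcs with probability $O(1/n)$, for every $l$. By the bounded differences inequality, w.e.p.\ each digraph has at least $n/3$ \textbf{leaves}, that is, vertices of in-degree zero.

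Delete all faulty arcs and one uniformly random arc of each cycle. Fixed arcs are not faulty, by (P2). A given free arc is deleted with probability at most $n^{-1+o(1)}$. Two free arcs with the same tail or the same colour lie in different digraphs, and both are deleted with probability at most $n^{-2+o(1)}$. Indeed, the digraphs are independent, and given all other heads an arc is faulty with probability $O(d/n)$ as long as degrees are at most $10d$. There are $n^{1+o(1)}$ such pairs. So a.a.s.\ $n^{o(1)}$ arcs are deleted, they have distinct tails and distinct colours, and no $\rho_i$ is one of these tails.

We are left with $\gamma$ rainbow spanning forests, directed towards their roots. In total they have $n^{o(1)}$ roots and missing colours, and these are all distinct and not low.

\subsubsection{Step 2: Merging components}

The reserve arcs that are not special are still unrevealed. W.e.p.\ they contain a Poisson process of constant intensity $\Omega(n^{-2}\log n)$ on the triples of nodes that are not low. We use it to perform $n^{o(1)}$ merges, each of which \textbf{visits} $O(n^{0.6})$ vertices and colours.

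Take a forest with more than one component. Let $v$ be the root of a smallest component, and let $c$ be a missing colour. Choose a set $Y$ of $\lceil n/4\rceil$ vertices that are not low and lie outside the component of $v$. Choose a set $Z$ of $\lceil n/20\rceil$ leaves outside $Y$ whose outgoing arcs are free. We require that neither these leaves nor the colours of their arcs have been visited, and that none of them is a root or a missing colour of any forest. This is possible because $1/3-1/4>1/20$ and earlier merges affect only $n^{0.6+o(1)}$ nodes.

Define a digraph on $Z\cup\{v,c\}$. For $z\in Z\cup\{v\}$ and $z'\in Z$, put $z\to z'$ if the process has an arc with tail $z$, head in $Y$, and the colour of the forest arc leaving $z'$. Define $z\to c$ in the same way, using the colour $c$. These events are independent, have not been examined before, and have probability $\Omega((\log n)/n)$ each.

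Search forward from $v$ and backward from $c$, until the searches meet or each has $n^{0.6}$ nodes that are discovered but not yet explored. We visit the discovered nodes and the colours of their arcs. Each exploration discovers a binomial number of new nodes, with mean $\Omega(\log n)$. So with probability $1-n^{-\Omega(1)}$ neither search dies out, and both stop after visiting $O(n^{0.6})$ nodes. If they have not met, then w.e.p.\ the digraph has an arc from the first unexplored set to the second. In either case we obtain a path $v\to z_1\to\dots\to z_l\to c$.

Delete the forest arcs leaving $z_1,\dots,z_l$ and add the $l+1$ reserve arcs given by the path. The result is rainbow. All new arcs point into $Y$, and the path from a vertex of $Y$ to its root contains neither $v$ nor a vertex of $Z$. So we have a forest with one component fewer.

A.a.s.\ all $n^{o(1)}$ merges succeed. They use $n^{0.6+o(1)}$ reserve arcs, which have distinct tails. About the head of such an arc, the search reveals only that it lies in $Y$. So each is faulty with probability at most $n^{-1+o(1)}$, and a.a.s.\ none is. We have found $\gamma$ edge-disjoint rainbow spanning trees, which completes the proof of Theorem~\ref{thm:trees}.

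\end{document}
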